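\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\cltw}{\mbox{\bf CL12}}
\newcommand{\ada}{\mbox{\large $\sqcap$}}
\newcommand{\ade}{\mbox{\large $\sqcup$}}
\newcommand{\elz}[1]{\|#1\|}
\newcommand{\red}{\Rightarrow}
\newcommand{\N}{\mathbb{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the soundness and completeness of {\bf CL12}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\em Computability logic} treats formulas as games between a machine and its
environment. Japaridze showed that his sequent calculus $\cltw$ proves exactly
the uniformly valid sequents of dfb-reduction, and that its proofs can be turned
effectively into winning machines. We give a simpler, self-contained proof of
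this theorem. For soundness, the machine follows the given proof on a private
board, which may lag behind the real one by some choices of the environment.
For completeness, one naming of the constants, fixed in advance, translates
every board into a sequent. No proof is transformed, no machine is simulated,
and the theory of static games is not used.
\end{abstract}

\section{Introduction}

{\em Computability logic} (CL), introduced by Japaridze \cite{Jap03}, reads a
formula as a game between a machine $\top$ and an environment $\bot$. A formula
is a logical law when a single algorithm wins it whatever its nonlogical symbols
mean. A survey is given in \cite{Japfin}. The system $\cltw$ was introduced in
\cite{Jap10} as a basis for constructive arithmetic. Its sequents express {\em
dfb-reduction}: the machine must win the succedent with the help of the games of
the antecedent, which it may copy finitely many times. Theorem 8.5 of
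\cite{Jap10} says that $\cltw$ is sound and complete for this semantics, and that
solutions can be extracted effectively from proofs. We prove all of this again,
as Theorem \ref{main} below.

The soundness proof in \cite{Jap10} keeps the machine supplied with a proof of
the current position. It needs an inversion lemma with control over the lengths
of proofs (Lemmas 8.3 and 8.4 there), and the machine constructs and simulates
new machines during the play. It also uses closure under Exchange and Contraction
(Propositions 6.2 and 6.4). These are proved for a second machine model, and the
passage between the models (Proposition 4.1) relies on the games being static
(Proposition 12.2). The completeness proof constructs a recursive counterstrategy
in six cases, which carries an unprovable sequent and a changing ``distinctive''
valuation, and concludes by Lemma 20.8 of \cite{Jap03}. The later papers
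\cite{Jap12,Jap15} prove the corresponding theorem for a reduction that allows
infinitely many copies, and add complexity bounds. Their counterstrategies again
carry a sequent and a changing assignment. We do not reprove those further
results.

Two changes remove this apparatus. First, the machine need not keep up with the
play. It may postpone attending to the environment's choices, because these
commute with its own moves (Lemma \ref{commute}). So it can follow the given proof
as it stands. Second, the constants can be matched with variables once and for
all. Each position then determines a sequent, and the counterstrategy has a single
instruction and nothing to update. The only substantial outside result we use is
the L\"owenheim--Skolem theorem.

The overall plan remains Japaridze's. Walking through a fixed proof in a loop is
how he proves soundness for the replication-free system {\bf CL3} in Section 8 of
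\cite{Jap06}, and the idea that the environment should preserve unprovability is
his as well. Splitting a move into several, and postponing moves, both occur in
the simulations of \cite{Jap10} (Propositions 6.1 and 4.1). Our commutation lemma
is a local, syntactic relative of his static property. The contribution here is to
build the postponement into the invariant of the strategy, and to fix the naming
of constants in advance.

\section{The soundness argument, informally}

We write $\red$ for dfb-reduction. The sequent
\[p\sqcup q,\ p\sqcup q\ \red\ p\sqcup q\]
can be derived by the rule Wait, each of whose premises anticipates one choice by
the environment in one formula. But the game lets the environment choose $p$ in
both formulas of the antecedent with a single move. The result is
$p,p\red p\sqcup q$, and this sequent may occur nowhere in our proof. This is the
obstacle that the inversion lemma of \cite{Jap10} overcomes.

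Our machine takes note of the first choice only, and passes to the premise
$p,\,p\sqcup q\red p\sqcup q$. Suppose the proof derives this line from
$p,\,p\sqcup q\red p$. Then the machine chooses $p$ in the succedent, which is
just as legal in the real position. The new line is derived by Wait, and only now
does the machine attend to the second choice. It passes to the premise
$p,p\red p$ and has caught up.

\section{Formulas, games and machines}\label{sem}

This section and the next recall the definitions of \cite{Jap10}.

The {\bf constants} are the numerals $0,1,2,\ldots$, identified with the elements
of the universe $\N$. Terms and atoms are those of first-order logic with these
constants, function symbols and $=$. {\bf Formulas} are built from $\top,\bot$,
atoms and negated atoms by the classical operators $\wedge,\vee,\forall,\exists$
and the {\bf choice operators}: the binary connectives $\sqcap,\sqcup$ and the
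quantifiers $\ada x,\ade x$. A {\bf sequent} is an expression
$E_1,\ldots,E_n\red F$ ($n\geq 0$) in which no variable occurs both free and
bound. The $E_i$ form its {\bf antecedent}, and $F$ is its {\bf succedent}.

A {\bf valuation} $e$ maps variables to constants, and $Y_e$ is the result of
replacing each free variable $x$ of $Y$ by $e(x)$. An {\bf interpretation} $^*$
assigns functions and relations on $\N$ to the function and predicate symbols.
It is required that $=^*$ be a congruence, that is, an equivalence relation
respected by all these functions and relations. Each constant denotes itself.

A {\bf run} is a sequence of moves, each labeled by a player
$\wp\in\{\top,\bot\}$. An illegal run is lost by the author of its first illegal
move, and is called {\bf $\wp$-illegal} if that author is $\wp$. The game $F^*$ of
a closed formula $F$ is specified by the winner of the empty run, the legal first
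moves, and the games to which these moves bring it down.

\begin{description}
\item[(G1)] In $\top$, $\bot$, an atom or a negated atom there are no legal moves.
The machine wins iff the formula is true under $^*$.
\item[(G2)] In $A_0\sqcap A_1$ and $\ada xA(x)$, the machine wins the empty run
and only $\bot$ can move first. Its move $i\in\{0,1\}$, respectively $c\in\N$,
brings the game down to $A_i$, respectively $A(c)$. For $\sqcup$ and $\ade$ the
players are interchanged.
\item[(G3)] In $A_0\wedge A_1$ (resp.\ $A_0\vee A_1$), the machine wins the empty
run iff it does so in both (resp.\ at least one) of the $A_i$. The legal first
moves are the strings $i.\beta$ with $\beta$ legal for the mover in $A_i$. Such a
move makes $\beta$ in $A_i$.
\item[(G4)] In $\forall xA(x)$ (resp.\ $\exists xA(x)$), the machine wins the
empty run iff it does so in every (resp.\ some) $A(c)$. The games $A(c)$ have the
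same legal moves. These are the legal moves of the compound game, and each is made
in all $A(c)$ at once.
\end{description}

Now let $\mathcal T$ be a finite binary tree with games at its leaves. The {\bf
address} of a leaf is the bit string leading to it from the root.

\begin{description}
\item[(G5)] In $\mathcal T\red B$, the machine wins the empty run iff it wins it
in $B$ or loses it in some leaf. The legal first moves are:
\begin{itemize}
\item $S.\beta$, where $\beta$ is legal for the mover in $B$. This makes $\beta$
in $B$.
\item $u.\beta$, where $u$ is a prefix of at least one address, and $\beta$ is
legal for the mover's adversary in every leaf whose address has the prefix $u$.
This makes $\beta$, in the adversary's role, in all those leaves.
\item For $\top$ only, the {\bf replication} $w{:}$, where $w$ is an address. This
replaces the leaf at $w$ by two copies of it, at $w0$ and $w1$.
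\end{itemize}
A legal run with infinitely many replications is won by $\bot$.
\end{description}

The game of a closed sequent $E_1,\ldots,E_n\red F$ is $\mathcal T\red F^*$, where
$\mathcal T$ has $E_i^*$ at address $1^{i-1}0$ for $i<n$, and $E_n^*$ at
$1^{n-1}$. When $n=0$ the game is just $F^*$. Playing a sequent $X$ on a valuation
$e$ means playing $X_e$.

A {\bf machine} is a Turing machine that can make moves and can read the valuation
and the run so far. (The valuation is given by finitely many values, the others
being $0$.) It has no access to the interpretation. There are three models.
Against an {\bf HPM} the environment may move at any time. Against an {\bf EPM} it
may make at most one move each time the machine {\bf grants permission}, and none
otherwise. A {\bf BMEPM} is like an EPM, but either player may make a finite block
of moves at once. A play of an EPM or BMEPM is {\bf fair} iff permission is
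granted infinitely often, and all plays of an HPM count as fair.

A machine of any of these kinds is a {\bf uniform solution} for $X$ iff, for every
interpretation and valuation, each of its plays of $X$ whose run is not
$\bot$-illegal is fair and won by $\top$. A sequent is {\bf uniformly valid} iff it
has a uniform solution.

\section{Logic \cltw}

A {\bf choice occurrence} is an occurrence of a subformula whose main operator is
a choice operator, and which is not in the scope of another choice operator. In a
sequent, $\top$ {\bf owns} the $\sqcup$- and $\ade$-occurrences of the succedent
and the $\sqcap$- and $\ada$-occurrences of the antecedent. The remaining choice
occurrences are owned by $\bot$. To {\bf resolve} $H_0\sqcap H_1$ or
$H_0\sqcup H_1$ by $i\in\{0,1\}$ is to replace it by $H_i$. To resolve
$\ada xH(x)$ or $\ade xH(x)$ by a term $t$ is to replace it by $H(t)$.

The {\bf elementarization} $\elz{F}$ of a formula $F$ is obtained by replacing its
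$\sqcap$- and $\ada$-occurrences by $\top$, and its $\sqcup$- and
$\ade$-occurrences by $\bot$. That of a sequent $E_1,\ldots,E_n\red F$ is
$\elz{E_1}\wedge\ldots\wedge\elz{E_n}\rightarrow\elz{F}$. A sequent is {\bf stable}
iff its elementarization is valid in classical logic with identity. Here numerals
are ordinary individual constants, not assumed to denote distinct objects.

The rules of $\cltw$ are as follows, with the four Choose rules of \cite{Jap10}
stated together.

\begin{description}
\item[Choose.] From $Z$ infer $Y$, where $Z$ results from $Y$ by resolving one
occurrence owned by $\top$. A quantifier must be resolved by a constant, or by a
variable with no bound occurrence in $Z$.
\item[Replicate.] From $\vec G,E,\vec K,E\red F$ infer $\vec G,E,\vec K\red F$.
\item[Wait.] From $Z_1,\ldots,Z_m$ ($m\geq 0$) infer $Y$, provided that $Y$ is
stable and the following holds for each occurrence in $Y$ owned by $\bot$. In the
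case of a connective, both results of resolving it are among the $Z_j$. In the case
of a quantifier, the result of resolving it by some variable not occurring in $Y$
is among the $Z_j$.
\end{description}

A {\bf proof} of $X$ is a finite sequence of sequents, its {\bf lines}, which ends
in $X$ and in which every line follows from earlier lines by one of these rules.

\section{Boards and steps}

\begin{definition}
A {\bf board} $P$ is a closed sequent whose antecedent formulas are tagged, one to
one and in any order, with the leaf addresses of a binary tree. Its game $P^*$ is
given by (G5), with each formula placed at its tag. If the antecedent is empty,
$P^*$ is the game of the succedent. A board is an {\bf instance} of a sequent $Y$
iff erasing its tags gives $Y_e$ for some $e$. The {\bf starting board} of $X$ on
$e$ is $X_e$ with the addresses specified in Section \ref{sem}.
\end{definition}

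The {\bf code} of the resolution of an occurrence by $a$ is the string
$i_1.\,\cdots\,i_k.a$, where $i_1,\ldots,i_k\in\{0,1\}$ record which component is
entered at each $\wedge$ or $\vee$ on the way down to the occurrence. A string is
the code of at most one resolution in a given formula.

\begin{definition}
A {\bf $\wp$-step} $P\to_\wp Q$ between boards is one of the following.
\begin{enumerate}
\item A resolution of an occurrence owned by $\wp$, using a constant in the case of
a quantifier. If its code is $\beta$, the {\bf move} of the step is $w.\beta$ in
the formula tagged $w$, and $S.\beta$ in the succedent (just $\beta$ if the
antecedent is empty).
\item For $\wp=\top$ only, changing the tag $w$ of a formula to $w0$ and appending
a copy of the formula, tagged $w1$, to the antecedent. The move of this step is
$w{:}$.
\end{enumerate}
We write $P\leq R$ iff $R$ is obtained from $P$ by zero or more $\bot$-steps.
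\end{definition}

\begin{lemma}\label{moves}
Let $P$ be a board and $^*$ an interpretation.
\begin{enumerate}
\item The machine wins the empty run of $P^*$ iff $\elz{P}$ is true under $^*$.
\item The move of a step $P\to_\wp Q$ is legal for $\wp$ in $P^*$, and brings $P^*$
down to $Q^*$.
\item The only other legal first moves of $\wp$ are the strings $u.\beta$ such that
$u$ is a proper prefix of some tag and, for each tag $w$ extending $u$, $w.\beta$ is
the move of a $\wp$-step. Such a move has the effect of making these steps one after
another.
\end{enumerate}
\end{lemma}

\begin{proof}
For a closed formula $F$ we claim two things. First, $\top$ wins the empty run of
$F^*$ iff $\elz{F}$ is true. Second, the legal first moves of $F^*$ are exactly the
codes of the resolutions in $F$, made by $\top$ for $\sqcup,\ade$ and by $\bot$ for
$\sqcap,\ada$, and each brings $F^*$ down to the game of the resolved formula.

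Use induction on the number of operators. The cases (G1) and (G2) are the claims
themselves. Clause (G3) adds the prefix ``$i.$'', as does the definition of codes.
In (G4), all the formulas $H(c)$ have the same codes, and both resolving and
elementarizing commute with substituting $c$ for $x$. This proves the claims. The
lemma now follows from (G5), whose reversal of roles in the leaves matches the
definition of ownership.
\end{proof}

Thus every legal move of $\wp$ amounts to one or more $\wp$-steps. Whether a run is
legal does not depend on $^*$. Neither does the {\bf current board} reached by a
finite legal run, and this board can be computed from the run and the starting
board. Each resolution lowers the number of choice operators, so an infinite legal
run has infinitely many replications and is lost by $\top$. Finite runs are settled
by the next lemma.

\begin{lemma}\label{stable}
A finite legal run is won by $\top$ under every interpretation iff its last board
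is stable.
\end{lemma}

\begin{proof}
Let $P$ be the last board. By Lemma \ref{moves} we must show that $\elz{P}$ is true
under every interpretation iff it is classically valid. Interpretations satisfy the
equality axioms, so valid sentences are true under them.

Conversely, let $\elz{P}$ be false in a structure $M$, which by the
L\"owenheim--Skolem theorem may be taken to be at most countable. Choose a
surjection $\pi:\N\to M$ with $\pi(c)=c^M$ for the finitely many constants $c$ of
$P$. Let $p^*(\vec a)$ hold iff $p^M(\pi\vec a)$ does, for every predicate symbol
including $=$. Let $f^*(\vec a)$ be any $\pi$-preimage of $f^M(\pi\vec a)$. Then
$=^*$ is a congruence. By induction on terms and formulas, a classical formula whose
constants occur in $P$ holds of $\vec a$ under $^*$ iff it holds of $\pi\vec a$ in
$M$; the quantifier case uses surjectivity. So $\elz{P}$ is false under $^*$.
\end{proof}

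\begin{lemma}\label{commute}
Suppose $P\leq R$, and $\alpha$ is the move of a step $P\to_\top P'$. Then $\alpha$
is also the move of a step $R\to_\top R'$, and $P'\leq R'$.
\end{lemma}

\begin{proof}
By induction it suffices to treat a single step $P\to_\bot R$, resolving an
occurrence $o$.

Suppose $\alpha$ resolves an occurrence $o'$. The two occurrences have different
owners, so they are distinct. Being choice occurrences, neither lies inside the
other. Hence resolving one affects neither the other nor its codes, and both orders
give the same board $R'$.

Suppose $\alpha$ is $w{:}$. Since $R$ has the same tags as $P$, $\alpha$ is the move
of a step $R\to_\top R'$. We get $R'$ from $P'$ by resolving $o$ as before, doing so
in both copies if $o$ lies in the formula tagged $w$.
\end{proof}

\section{The soundness and completeness of \cltw}

\begin{theorem}[Japaridze \cite{Jap10}]\label{main}
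A sequent is provable in $\cltw$ if and only if it is uniformly valid. Moreover, a
uniform solution for a sequent can be constructed effectively from any
$\cltw$-proof of it.
\end{theorem}

\begin{proof}
{\em Soundness:} Fix a proof of $X$. We can decide whether a line follows from an
earlier one by Choose or Replicate. If it does not, it follows by Wait, and we may
take all earlier lines as its premises. Let $P$ be an instance of a line $Y$, by a
valuation $e$. The rules give two facts.
\begin{description}
\item[(a)] If $Y$ is derived from $Z$ by Choose or Replicate, some $\top$-step leads
from $P$ to an instance of $Z$. Indeed, make the same replication or resolution as
the rule does, using $e(t)$ if it resolves by a variable $t$.
\item[(b)] If $Y$ is derived by Wait, then $P$ is stable and every $\bot$-step leads
from $P$ to an instance of a premise. Stability is preserved by substituting
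constants for free variables. For a connective, both resolutions are premises. For a
quantifier resolved by $c$, take the premise that resolves it by a variable $y$ not
occurring in $Y$, and change $e(y)$ to $c$.
\end{description}

We describe an EPM. It stores a line $Y$ and a board $P$, initially $X$ and the
starting board. Write $R$ for the current board of the real play. We need only
consider plays that are not $\bot$-illegal, and in these the machine will maintain
the invariant
\begin{equation}\label{inv}
\mbox{the run so far is legal,\quad $P$ is an instance of $Y$,\quad and\quad
$P\leq R$.}
\end{equation}
This holds initially. The environment's moves preserve it, because they consist of
$\bot$-steps from $R$. The machine repeats the following.

{\em Case 1:} $Y$ is derived from $Z$ by Choose or Replicate. Find a step
$P\to_\top P'$ as in (a), make its move, and replace $(Y,P)$ by $(Z,P')$. By Lemmas
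\ref{commute} and \ref{moves}, the move is legal in the real play and (\ref{inv}) is
preserved.

{\em Case 2:} $Y$ is derived by Wait. Keep granting permission for as long as $R=P$.
If $R\neq P$, then by (\ref{inv}) there is a board $P'$ with $P\to_\bot P'\leq R$,
and by (b) it is an instance of a premise $Z$. Find such $P'$ and $Z$, and replace
$(Y,P)$ by $(Z,P')$. This preserves (\ref{inv}).

The required objects can be found by exhaustive search, since finite sequences of
steps can be enumerated and being an instance of a line is decidable. So this is a
machine, obtained effectively from the proof.

Each completed round replaces $Y$ by an earlier line. Hence the machine eventually
stays in Case 2 forever, granting permission with $R=P$. The play is therefore fair.
No further move is made, as a legal move of the environment would change $R$. So the
run is finite and legal, and its last board $P$ is stable by (b). By Lemma
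\ref{stable}, the machine wins under every interpretation.

\medskip
{\em Completeness:} Suppose $X$ is unprovable. Let $C$ be the finite set of
constants of $X$, and $V$ the infinite set of variables with no bound occurrence in
$X$. Fix a bijection $g:V\to\N\setminus C$. The {\bf name} of a constant $c$ is $c$
itself if $c\in C$, and the variable $g^{-1}(c)$ otherwise. We play on a valuation
that agrees with $g$ on the free variables of $X$.

For a board $P$ reachable by steps from the starting board, let $P^\circ$ be obtained
by erasing the tags and replacing every constant by its name. All bound variables of
$P$ are bound in $X$, so they are not names, and $P^\circ$ is a sequent. Call $P$ {\bf
bad} iff $P^\circ$ is unprovable. The starting board is bad, since it translates to
$X$. For every bad $P$ we have two facts.
\begin{description}
\item[(c)] Every step $P\to_\top Q$ leads to a bad board. Indeed, $P^\circ$ follows
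from $Q^\circ$ by Replicate or by Choose, where a quantifier is resolved by the name
of the chosen constant.
\item[(d)] If $P$ is stable, some step $P\to_\bot Q$ leads to a bad board. Suppose not.
The sequent $P^\circ$ is stable, since replacing constants by new variables preserves
validity. For each occurrence owned by $\bot$, take both of its resolutions in the case
of a connective. In the case of a quantifier, resolve it by a constant that is neither
in $C$ nor in $P$; the name of this constant is a variable not occurring in $P^\circ$.
The finitely many resulting sequents $Q^\circ$ are provable, and $P^\circ$ follows from
them by Wait. This is a contradiction.
\end{description}

Take any machine. By a {\bf turn} we mean a granting of permission or, for an HPM, a
clock cycle on which it makes no move. Let the environment obey this instruction:
\begin{quote}
At each turn, if the run is legal and the current board is stable, make the move of a
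$\bot$-step to a bad board. Otherwise do nothing.
\end{quote}
By (c), (d) and Lemma \ref{moves}, as long as the machine moves legally, every current
board is bad and the instruction can be carried out. The resulting play does not depend
on any interpretation, and its run is not $\bot$-illegal.

If the play is unfair, or the run is illegal or infinite, the machine fails under every
interpretation. Otherwise the run is finite and legal, and there is a turn after its
last move. The environment did nothing at that turn, so the last board is not stable.
By Lemma \ref{stable}, the machine loses under some interpretation. In either case it
is not a uniform solution for $X$.
\end{proof}

\begin{remark}
The proof does not depend on an equivalence of the machine models. The completeness
argument covers all three, and applies equally to non-algorithmic strategies. The
soundness algorithm also works in all three, because (\ref{inv}) survives the
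environment's moves whenever and in whatever number they are made. As a BMEPM it needs
no change. As an HPM it rereads the run in Case 2 instead of granting permission. Each
reading ends, since the environment has only finitely many legal moves while the machine
is silent. A reading gives a board $R_0$ with $P\leq R_0\leq R$, which serves in place
of $R$.
\end{remark}

\end{document}
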